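\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{bigtheo}{Theorem}
\newtheorem*{bigcoro}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{Nowhere density of Hecke orbits near the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hecke orbit of any proper subvariety of the Siegel modular variety is $p$-adically nowhere dense among the abelian varieties over $\Cp$ that have bad reduction with ordinary abelian part, and in particular among the totally degenerate ones. The proof splits a sequence of Hecke operators into blocks according to their rates of expansion, and estimates a modular form one block at a time.
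\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Maulik and Poonen (\cite{MP}) showed that, in a family of abelian varieties with good reduction at $p$, the fibres with extra endomorphisms form a nowhere dense set for the $p$-adic topology. They describe this countable union of subvarieties locally by a single finitely generated module of power series, and then find an open set on which no nonzero element of the module vanishes. Yamashita (\cite{Ya}) extended the method to semistable families.

The same behaviour is expected for the Hecke orbit of an arbitrary subvariety. If $Z$ has positive codimension in a Shimura variety of Hodge type, the union of all Hecke translates of $Z$ should be nowhere dense in the set of $\Cp$-points. Fu states this as \cite[Conjecture 1.3]{Fu1}, and proves it in \cite{Fu2} for projective unitary Shimura varieties uniformized by Drinfeld spaces. That proof uses the compactness of $Z$ and the properness of a group action on the period domain. Fu also shows in \cite{Fu3} that an analytic curve which is not quasi-compact can have a dense orbit. The motivating example for the conjecture is the Torelli locus. Abelian varieties over $\overline{\Q}$ isogenous to no Jacobian exist by the work of Chai--Oort (\cite{CO}) and Tsimerman (\cite{Ts}), and other approaches are due to Masser--Zannier (\cite{MZ}) and Shankar--Tsimerman (\cite{ST}). The conjecture predicts a dense open set of abelian varieties isogenous to no Jacobian.

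Here we treat points of bad reduction on the Siegel variety $\A_g$, $g\geq 2$. Let $p$ be any prime. Let $\D\subset\A_g(\Cp)$ be the set of principally polarized abelian varieties whose semi-abelian reduction has a nonzero toric part and an ordinary, possibly zero, abelian part. This set is open, and it contains all totally degenerate abelian varieties.

\begin{bigtheo}
Let $Z$ be a proper closed subvariety of $\A_g$ over $\Cp$. The abelian varieties isogenous to a point of $Z$ are nowhere dense in $\D$. In particular, the Hecke orbit of $Z$ is nowhere dense in $\D$.
\end{bigtheo}

The isogenies have arbitrary degree and need not respect the polarizations. We prove nothing about points whose abelian part is not ordinary, so the full conjecture for $\A_g$ remains open. Taking for $Z$ the closure of the Torelli locus gives the following.

\begin{bigcoro}
If $g\geq4$, there is a dense open subset of $\D$ in which no point is isogenous to a Jacobian. In particular, every totally degenerate principally polarized abelian variety of dimension $g$ over $\Cp$ is a limit of abelian varieties over $\overline{\Q}$ isogenous to no Jacobian.
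\end{bigcoro}

Near the cusps $Z$ is not compact, and the Hecke operators at every prime change the valuations of the periods. We remove these valuations by means of rational powers of $p$. What remains is a system of Serre--Tate parameters, on whose logarithms isogenies act linearly. The equation of $Z$ then has varying coefficients in a perfectoid field $K$, so we test it at points that are sufficiently transcendental over $K$. A sequence of isogenies extracts $p$-power roots of the parameters at several different rates, and we treat each rate by tilting. Tilting was used to study backward orbits of Frobenius lifts by Xie (\cite{Xi}), and was combined with Serre--Tate theory by Qiu (\cite{Qi}). The action of isogenies on Serre--Tate parameters is also used in \cite{ST}, and the separation of coordinates by their rates is reminiscent of Monsky's work on torsion points (\cite{Mo}).

The paper is arranged as follows. Section \ref{periods} defines the logarithmic periods and the generic points. Section \ref{series} introduces uniform sequences of power series, decomposes the matrices through which isogenies act, and proves the main estimate. The theorem is proved in Section \ref{main}. It relies on an expansion of Siegel modular forms along the boundary, which is established in Section \ref{charts}.

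\section{The Siegel variety and its periods}\label{periods}

\subsection{The degenerate locus}

Put $C=\Cp$ and $d=g(g+1)/2$. Let $\m$ be the maximal ideal of $\OO_C$, $k$ the residue field, and $W=W(k)\subset\OO_C$. We normalize the valuation by $v(p)=1$. The valuation of a vector or of a power series is the infimum of the valuations of its coefficients. We fix a homomorphism $\Q\to C^\times$, $\rho\mapsto p^\rho$, that sends $1$ to $p$.

An abelian variety $A$ over $C$ has a Raynaud uniformization $A^{\mathrm{an}}=G^{\mathrm{an}}/Y$ (\cite{BL}, \cite[Chapters II and III]{FC}). Here $G$ is an extension of an abelian scheme $G^{\mathrm{ab}}$ over $\OO_C$ by a split torus $G^{\mathrm{tor}}$, and $Y\subset G(C)$ is a lattice of rank $r=\dim G^{\mathrm{tor}}$. The pair $(G,Y)$ is functorial in $A$. The locus $\D$ is defined by the conditions that $r\geq1$ and that $G^{\mathrm{ab}}$ has ordinary reduction. Both are invariant under isogeny.

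There is a decomposition, functorial in $G$,
\[
G(C)=G(\OO_C)\times\big(X_*(G^{\mathrm{tor}})\otimes p^{\Q}\big).
\]

\begin{defi}
We write $M(A)=[Y\to G]$ for the $1$-motive over $\OO_C$ obtained by projecting $Y$ to the first factor.
\end{defi}

This construction goes back to Raynaud (\cite{Ra}). The functor $A\mapsto M(A)$ is additive. If $A\in\D$, then $M(A)$ is principally polarized, and its $p$-divisible group is ordinary of height $2g$.

\begin{rema}
For a positive definite rational matrix $(\beta_{ab})$, the totally degenerate abelian variety with periods $p^{\beta_{ab}}$ is isogenous to a power of the Tate curve $C^\times/p^{\Z}$. So the valuations of the periods cannot separate an open set even from a single isogeny class.
\end{rema}

\subsection{Logarithmic periods}\label{logper}

We recall the Serre--Tate pairing (\cite[\S2]{Ka}). Let $S$ be a ring, complete with respect to an ideal $I$ that contains $p$. Let $H$ be an extension of $P\otimes\Q_p/\Z_p$ by $\Hom(P',\mu_{p^\infty})$ over $S$, where $P$ and $P'$ are free $\Z_p$-modules of finite rank, and suppose that a splitting is given modulo $I$. For $a\in P$, lift the point $a/p^n\in H(S/I)$ to $S$ and multiply the lift by $p^n$. The limit as $n\to\infty$ lies in $\Hom(P',1+I)$, and this defines a pairing
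\[
q_H:P\times P'\longrightarrow 1+I.
\]
A homomorphism $\varphi:H_1\to H_2$ that respects the splittings satisfies $q_{H_1}(a,\varphi^\vee b)=q_{H_2}(\varphi a,b)$.

Let $A\in\D$. A $1$-motive is of finite presentation, and $k=\varinjlim_{\epsilon\to0}\OO_C/p^\epsilon$. Hence, for small $\epsilon>0$, the reduction of $M(A)$ modulo $p^\epsilon$ is identified with the base change of its special fibre. This identification is unique and functorial, up to decreasing $\epsilon$. It splits $M(A)[p^\infty]$ modulo $p^\epsilon$, so we obtain a pairing $q_A$ with values in $1+\m$.

\begin{defi}
The space of logarithmic periods of $A$ is the $\Q_p$-subspace $\LL(A)\subset C$ spanned by the logarithms of the values of $q_A$.
\end{defi}

\begin{prop}\label{invariance}
If $A,A'\in\D$ are isogenous, then $\LL(A)=\LL(A')$.
\end{prop}

\begin{proof}
An isogeny induces a homomorphism $\varphi:M(A)[p^\infty]\to M(A')[p^\infty]$ that respects the splittings. By additivity, $\varphi$ and $\varphi^\vee$ are bijective on the rational \'etale Tate modules. The formula $q_A(a,\varphi^\vee b)=q_{A'}(\varphi a,b)$ gives the result.
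\end{proof}

The polarization makes $q_A$ symmetric, so $\LL(A)$ has $d$ generators. They serve as local coordinates.

\begin{defi}
A \emph{Serre--Tate disc} is a continuous open map $\pi:\m^d\to\A_g(C)$, with image in $\D$, such that $\LL(\pi(t))$ is spanned by $\log(1+t_1),\dots,\log(1+t_d)$ for every $t$.
\end{defi}

Every point of $\D$ lies on such a disc (Proposition \ref{expansion}).

\subsection{Generic points}

Let $K$ be the closure in $C$ of the field generated over $\Q_p$ by $p^{\Q}$ and all roots of unity. It is perfectoid and contains $W$. The group $\Gamma=\operatorname{Gal}(\overline K/K)$ is infinite, because $K$ is the completion of a metabelian extension of $\Q_p$ and the absolute Galois group of $\Q_p$ is not metabelian.

We use the following facts about tilting (\cite[\S3]{Sc}). The map $L\mapsto L^\flat$ is a bijection between the finite extensions of $K$ and those of $K^\flat$. The field $C^\flat$ is the completed algebraic closure of $K^\flat$. The multiplicative map $x\mapsto x^\sharp$ preserves valuations, and it induces ring isomorphisms $\OO_{L^\flat}/p^\flat\simeq\OO_L/p$ and $\OO_{C^\flat}/p^\flat\simeq\OO_C/p$.

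The group $U=1+\m_{C^\flat}$ is a $\Q_p$-Banach space. The map $u\mapsto\log u^\sharp$ is a continuous linear surjection $U\to C$, so it is open. For $u\in U^d$ and $w\in\Q_p^d$ we write $u^w=\prod_j u_j^{w_j}$.

In the next two statements, $(E,\mathbf C)$ is either $(K,C)$ or $(K^\flat,C^\flat)$. The \emph{order} of a series $\phi\in\OO_{\mathbf C}[[X_1,\dots,X_n]]$ is the least total degree of a monomial whose coefficient is a unit, or $\infty$ if there is none. For $\xi,\xi'\in\m_{\mathbf C}^n$ we have
\begin{equation}\label{lip}
v(\phi(\xi)-\phi(\xi'))\geq v(\xi-\xi').
\end{equation}

\begin{defi}
Let $c=(c_1,c_2,\dots)$ be a finite or countable family in $\OO_{\mathbf C}$ that is linearly independent over $E$. A point $\xi\in\m_{\mathbf C}^n$ is \emph{$c$-generic} if, for every $m$, there is a constant $B$ such that
\[
v\Big(\sum_{j\leq m}c_j\phi_j(\xi)\Big)\leq B
\]
whenever the $\phi_j$ lie in $\OO_E[[X_1,\dots,X_n]]$ and one of them has order at most $m$. When $c=(1)$ we say that $\xi$ is \emph{generic}.
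\end{defi}

\begin{prop}\label{generic}
The $c$-generic points form a countable intersection of dense open subsets of $\m_{\mathbf C}^n$.
\end{prop}

\begin{proof}
Fix $m$, and let $\mathcal G_n$ be the set of points for which a bound $B$ exists. It is open by \eqref{lip}. We prove that it is dense by induction on $n$. For $n=0$, the bound exists because all norms on a finite-dimensional $E$-vector space are equivalent.

Let $\xi'\in\mathcal G_{n-1}$, with bound $B$. Consider the series
\[
\psi(X)=\sum_{j\leq m}c_j\phi_j(\xi',X)\in\OO_{\mathbf C}[[X]],
\]
where one of the $\phi_j$ has order at most $m$. Each such $\psi$ has a coefficient of degree at most $m$ and of valuation at most $B$. Let $a\in\m_{\mathbf C}$ be algebraic over $E$, and let $\rho$ be a positive integer. We must find a point of the disc $v(X-a)\geq\rho$ at which the valuations of all these series are bounded above.

Put $\epsilon=\min(v(a),\rho)$. Choose integers $N$ and $B'$ with
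\[
(N-m)\epsilon>B,\qquad B'>B+N(\rho+1).
\]
Let $\Gamma'\subset\Gamma$ be an open subgroup that fixes $a$ and moves $\xi'$ and $c_1,\dots,c_m$ only by elements of valuation at least $B'$. Since $\Gamma'$ is infinite, some $z\in\OO_{C^\flat}$ has $N$ distinct conjugates under $\Gamma'$. After replacing $z$ by $z^{1/p^l}$ with $l$ large, their pairwise differences have valuation less than $1$. Put $\eta=a+(p^\flat)^\rho z$ if $E=K^\flat$, and $\eta=a+p^\rho z^\sharp$ if $E=K$. Then $\eta$ has conjugates $\eta_1,\dots,\eta_N$ under $\Gamma'$ that lie in the given disc, and whose pairwise differences have valuation less than $\rho+1$.

Suppose that $v(\psi(\eta))\geq B'$. The choice of $\Gamma'$ gives $v(\psi(\eta_l))\geq B'$ for every $l$. Divide $\psi$ by $\Pi=\prod_l(X-\eta_l)$ in $\OO_{\mathbf C}[[X]]$:
\[
\psi=\Pi\psi_1+R,\qquad \deg R<N.
\]
Lagrange interpolation gives $v(R)\geq B'-N(\rho+1)>B$. The coefficients of $\Pi$ of degree at most $m$ have valuation at least $(N-m)\epsilon>B$. So every coefficient of $\psi$ of degree at most $m$ has valuation greater than $B$, which is a contradiction. Thus $(\xi',\eta)\in\mathcal G_n$.
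\end{proof}

\begin{lemm}\label{stable}
Let $u\in U^d$ be such that $u-1$ is generic. Let $w_1,\dots,w_n\in\Z_p^d$ be linearly independent, and put $\tau=(u^{w_j}-1)_{j\leq n}$. For every finite extension $L$ of $K$ and every $m$, the valuations $v(\phi(\tau))$ are bounded above as $\phi$ runs through the series of order at most $m$ in $\OO_{L^\flat}[[X_1,\dots,X_n]]$.
\end{lemm}

\begin{proof}
By the theory of elementary divisors, the substitution $X_j\mapsto\prod_l(1+X_l)^{w_{jl}}-1$ is, up to automorphisms of the two power series rings, a substitution $X_j\mapsto X_j^{p^{a_j}}$. So $\phi(\tau)=\phi'(u-1)$ for a series $\phi'$ of order at most $p^am$, where $a=\max a_j$. The norm $\phi''$ of $\phi'$ from $L^\flat$ to $K^\flat$ has order at most $[L:K]p^am$. Moreover $v(\phi'(u-1))\leq v(\phi''(u-1))$, and the right side is bounded because $u-1$ is generic.
\end{proof}

From now on, $\KK\subset C$ is a finitely generated $K$-algebra, and $c$ is a $K$-basis of $\KK$ contained in $\OO_C$.

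\begin{defi}
A vector $\ell\in p^2\m^d$ is \emph{$\KK$-generic} if $p^{-2}\ell$ is $c$-generic and $\ell=\log u^\sharp$ for some $u\in U^d$ such that $u-1$ is generic.
\end{defi}

\begin{prop}\label{dense}
The $\KK$-generic vectors are dense in $p^2\m^d$.
\end{prop}

\begin{proof}
Let $\mathcal V\subset U^d$ be the inverse image of $p^2\m^d$ under $u\mapsto\log u^\sharp$. It is open in a Banach space. The map $\mathcal V\to\m^d$, $u\mapsto p^{-2}\log u^\sharp$, is continuous, open and surjective, so it pulls dense open sets back to dense open sets. By Proposition \ref{generic} and Baire's theorem, both conditions hold on a dense subset of $\mathcal V$.
\end{proof}

\section{Uniform series}\label{series}

\subsection{Definition}

Fix a non-principal ultrafilter on $\mathbb N$. A property holds \emph{for almost all $i$} if it holds on a member of the ultrafilter. Limits in $i$ are taken along the ultrafilter, and sequences need only be defined for almost all $i$.

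\begin{defi}
A \emph{base} is a perfect $k$-algebra $\Lambda$ that is a domain, together with $k$-algebra homomorphisms $\lambda_i:\Lambda\to k$, such that each nonzero $a\in\Lambda$ satisfies $\lambda_i(a)\neq0$ for almost all $i$.
\end{defi}

We fix a base. Let $L$ be a finite extension of $K$. A \emph{frame over $L$} consists of a nonzero $\delta\in\Lambda$, finitely many sequences $x=(x_i)$ in $\OO_L$, and finitely many sequences $s=(s_i)$ in $\m_L$. We attach to it the ring
\[
\mathcal P_\delta=W(\Lambda[1/\delta])\langle x\rangle[[s]],
\]
which has one variable for each sequence. The angle brackets denote the $p$-adic completion of a polynomial ring. Whenever $\lambda_i(\delta)\neq0$, the data $\lambda_i,x_i,s_i$ define an evaluation homomorphism $\mathcal P_\delta\to\OO_L$.

\begin{defi}
Let $T$ be a finite set of variables. A sequence $f=(f_i)$ in $\OO_L[[T]]$ is \emph{uniform over $L$} if there are a frame and a series in $\mathcal P_\delta[[T]]$ whose evaluation is $f_i$ for almost all $i$. A sequence is \emph{$\KK$-uniform} if it is a finite $\KK$-linear combination of sequences that are uniform over $K$.
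\end{defi}

A sequence is called \emph{nonzero} if $f_i\neq0$ for almost all $i$.

\subsection{Properties}

Any two frames are contained in a third. So the uniform sequences form a ring, and this ring contains $\Z_p[[T]]$ and every sequence of constants in $\OO_L$. Uniformity is preserved when a variable is replaced by a uniform series without constant term. It is also preserved when a variable $T_j$ is replaced by $a_i$ or by $a_i+T_j$, with $a_i\in\m_L$: one adds $(a_i)$ to the sequences $s$ of the frame.

The essential property is that we may divide by the largest coefficient.

\begin{prop}\label{content}
Let $f^{(1)},\dots,f^{(m)}$ be uniform over $L$ and not all zero. There are an index $j_0$ and a monomial $T^\beta$, independent of $i$, with the following property. The coefficient $a_i$ of $T^\beta$ in $f_i^{(j_0)}$ is nonzero for almost all $i$, and all the sequences $(f_i^{(j)}/a_i)$ are uniform over $L$.
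\end{prop}

\begin{proof}
Represent the $f^{(j)}$ by series over one frame. Let $\mathfrak j_\delta\subset\mathcal P_\delta$ be the ideal generated by all their coefficients. We first show, by the usual division argument, that $\mathfrak j_\delta$ is finitely generated once $\delta$ is replaced by a suitable multiple.

The ring $\mathcal P_\delta$ is separated and complete for the $(p,s)$-adic filtration. Its graded ring is $\Lambda[1/\delta][x,\varpi,s]$, where $\varpi$ is the initial form of $p$. Let $\mathfrak a_\delta$ be the ideal of the Noetherian ring $\Frac(\Lambda)[x,\varpi,s]$ generated by the initial forms of the elements of $\mathfrak j_\delta$. This ideal can only increase when $\delta$ is replaced by a multiple. So we may assume that it has reached its largest value $\mathfrak a$.

Choose a monic Gr\"obner basis of $\mathfrak a$ that is homogeneous in $(\varpi,s)$. After enlarging $\delta$ again, its members are the initial forms of elements $g_1,\dots,g_l$ of $\mathfrak j_\delta$. Let $a\in\mathfrak j_\delta$. Division by the Gr\"obner basis writes the initial form of $a$ as a homogeneous combination of the initial forms of $g_1,\dots,g_l$. Since the basis is monic, the coefficients lie in $\Lambda[1/\delta][x,\varpi,s]$. We subtract a lift of this combination from $a$ and repeat. By completeness, $a\in(g_1,\dots,g_l)$.

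Thus $\mathfrak j_\delta$ is generated by finitely many of the coefficients, say $a^{(1)},\dots,a^{(n)}$. After renumbering, $a_i^{(1)}$ has the least valuation among their values for almost all $i$. It is nonzero because the $f^{(j)}$ are not all zero. Add the sequences $(a_i^{(h)}/a_i^{(1)})$, $h\leq n$, to the frame, as new variables $x^{(h)}$. Each coefficient has the form $\sum_h r_ha^{(h)}$ with $r_h\in\mathcal P_\delta$, and we replace it by $\sum_h r_hx^{(h)}$. The resulting series evaluate to $f_i^{(j)}/a_i^{(1)}$.
\end{proof}

\subsection{Decomposition into blocks}

Isogenies act on logarithmic periods through matrices in $\mathrm{GL}_d(\Q_p)$. We sort the coordinates according to the rate at which a sequence of such matrices expands them. The basis must be independent of $i$, since a varying change of basis need not preserve uniformity.

\begin{prop}\label{blocks}
Let $(h_i)$ be a sequence in $\mathrm{GL}_d(\Q_p)$. There are a basis $e_1,\dots,e_d$ of $\Z_p^d$, a partition $\{1,\dots,d\}=J_0\sqcup\dots\sqcup J_\nu$ with $J_0$ possibly empty, and integers $n_{b,i}$ for $1\leq b\leq\nu$, such that:
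\begin{enumerate}
\item there is a constant $n_0\geq0$ with $p^{n_0}h_ie_j\in\Z_p^d$ for $j\in J_0$ and almost all $i$;
\item $n_{1,i}\to\infty$, and $n_{b+1,i}-n_{b,i}\to\infty$ for $1\leq b<\nu$;
\item for each $b\geq1$, the vectors $p^{n_{b,i}}h_ie_j$, $j\in J_b$, converge to linearly independent vectors $w_j\in\Z_p^d$.
\end{enumerate}
\end{prop}

\begin{proof}
For $e\in\Q_p^d$, put $n_i(e)=\max(0,-v(h_ie))$. Write $e\preceq e'$ if there is a constant $B$ with $n_i(e)\leq n_i(e')+B$ for almost all $i$. This preorder is total, since we work with an ultrafilter. The sets $\{e:e\preceq e'\}$ are subspaces of $\Q_p^d$. They therefore form a finite chain
\[
V_0\subsetneq V_1\subsetneq\dots\subsetneq V_\nu=\Q_p^d,\qquad V_0=\{e:e\preceq0\}.
\]
Choose a basis of $\Z_p^d$ and a partition such that $V_b$ is spanned by the $e_j$ with $j\in J_0\cup\dots\cup J_b$. For $b\geq1$, put $n_{b,i}=\max_{j\in J_b}n_i(e_j)$. Then (1) and (2) hold.

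The vectors in (3) lie in the compact set $\Z_p^d$, so they converge. Suppose that $\sum_{j\in J_b}a_jw_j=0$, and put $e=\sum_{j\in J_b}a_je_j$. Then $v(h_ie)+n_{b,i}\to\infty$, and hence $n_{b,i}-n_i(e)\to\infty$. Thus $e\in V_{b-1}$, which forces all the $a_j$ to vanish.
\end{proof}

\begin{rema}
Vectors $w_j$ from different blocks may be linearly dependent. We will only use independence inside each block.
\end{rema}

\subsection{Norms}

Keep the notation of Proposition \ref{blocks}. Let $u_i\to u$ in $U^d$, with $u-1$ generic. For $j\notin J_0$, put
\[
t_{ij}=(u_i^{h_ie_j})^\sharp-1\in\m.
\]
Write $T^{(b)}$ and $t_i^{(b)}$ for the variables and the coordinates with index in $J_b$. For $j\in J_b$, put $\tau_{ij}=u_i^{p^{n_{b,i}}h_ie_j}-1$. Then
\begin{equation}\label{tilt}
t_{ij}\equiv\big(\tau_{ij}^{1/p^{n_{b,i}}}\big)^\sharp \pmod p,\qquad \tau_{ij}\longrightarrow u^{w_j}-1.
\end{equation}
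At these points, a uniform series is almost as large as its largest coefficient.

\begin{prop}\label{norms}
Let $1\leq b\leq\nu$, and let $L$ be a finite extension of $K$. Let $H$ be a nonzero sequence, uniform over $L$, in the variables $T^{(b)},\dots,T^{(\nu)}$. There is a constant $B_0$ such that, for almost all $i$,
\[
v\big(H_i(t_i^{(b)},\dots,t_i^{(\nu)})\big)\leq v(H_i)+B_0\,p^{-n_{b,i}}.
\]
\end{prop}

\begin{proof}
We use descending induction on $b$, for all $L$ at once. Write $n_i=n_{b,i}$ and $\epsilon_i=p^{-n_i}$. Write $T'$ and $t_i'$ for the blocks after the $b$-th, and put $\tau=(u^{w_j}-1)_{j\in J_b}$.

By Proposition \ref{content}, we may assume that a fixed monomial $(T^{(b)})^\beta(T')^\gamma$ has coefficient $1$ in $H_i$. In particular $v(H_i)=0$. Let $\phi_i\in\OO_L[[T^{(b)}]]$ be the coefficient of $(T')^\gamma$. Reduce $\phi_i$ modulo $p$, lift it to $\OO_{L^\flat}$, and raise every coefficient to the power $p^{n_i}$. This gives a series $\psi_i$ over $\OO_{L^\flat}$ of order at most $|\beta|$. By Lemma \ref{stable}, there is a constant $B\geq0$ with $v(\psi_i(\tau))\leq B$ for almost all $i$.

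Choose a finite extension $L'$ of $L$ and a point $\tau'$, with coordinates in $(L')^\flat$, such that $v(\tau'-\tau)\geq B+2$. Then $v(\psi_i(\tau'))\leq B$ by \eqref{lip}. Put
\[
a_i=\big((\tau')^{1/p^{n_i}}\big)^\sharp.
\]
The field $(L')^\flat$ is perfect, so the coordinates of $a_i$ lie in $\m_{L'}$ for every $i$. We have
\[
\phi_i(a_i)\equiv\big(\psi_i(\tau')^{1/p^{n_i}}\big)^\sharp\pmod p.
\]
For almost all $i$ we also have $(B+2)\epsilon_i<1$. Together with \eqref{tilt}, this gives
\begin{equation}\label{two}
v(\phi_i(a_i))\leq B\epsilon_i,\qquad v(t_i^{(b)}-a_i)\geq(B+2)\epsilon_i.
\end{equation}

The sequence $H_i'(T')=H_i(a_i,T')$ is uniform over $L'$. Its coefficient of $(T')^\gamma$ is $\phi_i(a_i)$, so $v(H_i')\leq B\epsilon_i$. If $b=\nu$, then $H_i'$ is a constant. Otherwise we apply the induction hypothesis and use $p^{-n_{b+1,i}}/\epsilon_i\to0$. In both cases $v(H_i'(t_i'))\leq(B+1)\epsilon_i$ for almost all $i$. By \eqref{lip} and the second inequality in \eqref{two}, we conclude that $v(H_i(t_i^{(b)},t_i'))\leq(B+1)\epsilon_i$.
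\end{proof}

\section{Nowhere density of Hecke orbits}\label{main}

We prove the theorem in a form that allows the subvariety to move in a linear system over $K$. Siegel modular forms are scalar-valued and of level one.

\begin{theo}\label{maintheorem}
Let $V$ be a finite-dimensional $K$-subspace of the space of Siegel modular forms of genus $g$ and weight $\kappa$ over $C$. Let $\mathcal I\subset\D$ be the set of abelian varieties isogenous to a zero of some nonzero element of $V$. Then $\mathcal I$ is nowhere dense.
\end{theo}

The Hodge line bundle is ample on the minimal compactification. So every proper closed subvariety $Z$ lies in the zero locus of a nonzero modular form $F$, and the theorem of the introduction is the case $V=KF$.

\subsection{Non-vanishing}

The following statement holds for any base.

\begin{prop}\label{key}
Let $\ell$ be $\KK$-generic, and let $\ell_i\to\ell$ in $C^d$. Let $t_i\in\m^d$ be such that the coordinates of $\log(1+t_i)$ and those of $\ell_i$ span the same $\Q_p$-subspace of $C$. If $f$ is a nonzero $\KK$-uniform sequence in $T_1,\dots,T_d$, then $f_i(t_i)\neq0$ for almost all $i$.
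\end{prop}

\begin{proof}
Suppose that $f_i(t_i)=0$ for almost all $i$. Two $d$-tuples with the same span differ by an invertible matrix. So there is $h_i\in\mathrm{GL}_d(\Q_p)$ such that
\[
\log\big((1+t_i)^e\big)=\ell_i\cdot h_ie\qquad(e\in\Z_p^d),
\]
where the dot is the standard bilinear product. Apply Proposition \ref{blocks} to $(h_i)$. We make three changes, each of which keeps $f$ nonzero, $\KK$-uniform and vanishing at $t_i$.

First, we use the coordinates $(1+T)^{e_j}-1$. This is an automorphism of $\Z_p[[T]]$ independent of $i$. So we may assume that $(e_j)$ is the standard basis.

Next, we reduce to the case $n_0=0$. Let $S$ be a $p$-adically complete ring without $p$-torsion. Then $S[[T]]$ is free over $S[[(1+T)^{p^{n_0}}-1]]$, with basis the monomials whose exponents are all less than $p^{n_0}$. Taking $S=\mathcal P_\delta$, we see that multiplication by a uniform sequence has a matrix with uniform entries. Hence the determinant of multiplication by $f_i$ is $\KK$-uniform. This determinant is nonzero, because $\OO_C[[T]]$ is a domain. It is divisible by $f_i$, so it vanishes at $(1+t_i)^{p^{n_0}}-1$. We replace $f_i$ by the determinant, $1+t_i$ by $(1+t_i)^{p^{n_0}}$, $h_i$ by $p^{n_0}h_i$, and $n_{b,i}$ by $n_{b,i}-n_0$. Now $h_ie_j\in\Z_p^d$ for $j\in J_0$.

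Finally, write $\ell=\log u^\sharp$ with $u-1$ generic. Since $U\to C$ is open, there are $u_i\to u$ with $\log u_i^\sharp=\ell_i$. The kernel of the logarithm on $1+\m$ is $\mu_{p^\infty}$. So there are $\zeta_{ij}\in\mu_{p^\infty}\subset K$ such that
\[
1+t_{ij}=\zeta_{ij}\exp(\ell_i\cdot h_ie_j)\quad(j\in J_0),\qquad
1+t_{ij}=\zeta_{ij}(u_i^{h_ie_j})^\sharp\quad(j\notin J_0).
\]
The substitution $T_j\mapsto\zeta_{ij}(1+T_j)-1$ preserves uniformity, so we may assume that $\zeta_{ij}=1$.

Write $T'$ and $t_i'$ for the variables and coordinates with index outside $J_0$. The points $t_i'$ are now those of Proposition \ref{norms}. Take new variables $X=(X_1,\dots,X_d)$, and substitute
\[
T_j=\exp(p^2X\cdot h_ie_j)-1\qquad(j\in J_0)
\]
in $f_i$. These series are uniform, since their coefficients are fixed polynomials over $\Z_p$ in the entries of $h_ie_j$. We obtain a $\KK$-uniform sequence $g_i(X,T')$. It is nonzero because the vectors $h_ie_j$ are linearly independent, and it satisfies
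\begin{equation}\label{vanish}
g_i(p^{-2}\ell_i,\,t_i')=0.
\end{equation}

After multiplying by a fixed power of $p$, we can write $g_i=\sum_{j\leq m}c_jg_i^{(j)}$, with each $g^{(j)}$ uniform over $K$. By Proposition \ref{content}, we may assume that a fixed monomial $X^\beta(T')^\gamma$ has coefficient $1$ in a fixed $g_i^{(j_0)}$. Let $\phi_i^{(j)}(X)$ be the coefficient of $(T')^\gamma$ in $g_i^{(j)}$. The point $\xi=p^{-2}\ell$ is $c$-generic, so there is $B\geq0$ such that, for almost all $i$,
\[
v\Big(\sum_{j\leq m}c_j\phi_i^{(j)}(\xi)\Big)\leq B.
\]
Choose $c_j'$ and $\xi'$, defined over a finite extension $L$ of $K$, with $v(c_j'-c_j)\geq B+2$ and $v(\xi'-\xi)\geq B+2$. The sequence
\[
H_i(T')=\sum_{j\leq m}c_j'\,g_i^{(j)}(\xi',T')
\]
is uniform over $L$. Its coefficient of $(T')^\gamma$ has valuation at most $B$. Proposition \ref{norms} therefore gives $v(H_i(t_i'))\leq B+1$ for almost all $i$. This also holds when $\nu=0$, since $H_i$ is then a constant.

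On the other hand, $p^{-2}\ell_i\to\xi$. So \eqref{vanish} and \eqref{lip} give $v(H_i(t_i'))\geq B+2$ for almost all $i$. This is a contradiction.
\end{proof}

\subsection{End of the proof}

It remains to know that modular forms give uniform sequences. The following proposition is proved in Section \ref{charts}.

\begin{prop}\label{expansion}
Let $(A_i)$ be a sequence in $\D$, and let $F_1,\dots,F_m$ be Siegel modular forms of weight $\kappa$ over $W$. There are a base, sequences $f^{(1)},\dots,f^{(m)}$ uniform over $K$, and, for almost all $i$, a Serre--Tate disc $\pi_i$ whose image contains $A_i$, with the following property. For all $\gamma\in C^m$ and $t\in\m^d$, the form $\sum_j\gamma_jF_j$ vanishes at $\pi_i(t)$ if and only if $\sum_j\gamma_jf_i^{(j)}(t)=0$.
\end{prop}

Applied to a constant sequence, it shows that the Serre--Tate discs cover $\D$. In particular $\D$ is open.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
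By flat base change, a $K$-basis of $V$ can be written $G_l=\sum_j\gamma_{lj}F_j$, where $\gamma_{lj}\in C$ and the $F_j$ are defined over $W$. Let $\KK$ be the $K$-algebra generated by the $\gamma_{lj}$.

Suppose that $\mathcal I$ is dense in a nonempty open set $O\subset\D$. Let $\pi$ be a Serre--Tate disc that meets $O$. The maps $\pi$ and $t\mapsto\log(1+t)$ are continuous and open. Hence $\Omega=\log(1+\pi^{-1}(O))$ is a nonempty open subset of $C^d$, and the vectors that come from $\mathcal I$ are dense in it. For large $n$, the set $p^n\Omega$ meets $p^2\m^d$. By Proposition \ref{dense}, it then contains a $\KK$-generic vector $\ell$.

We thus obtain a sequence $\ell_i\to\ell$, where the coordinates of each $\ell_i$ span the logarithmic periods of a point of $\mathcal I$. By Proposition \ref{invariance}, they span $\LL(A_i)$ for some $A_i\in\D$ at which a nonzero form $\sum_l a_{il}G_l$ vanishes. After scaling, we may assume that $a_{il}\in\OO_K$.

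Apply Proposition \ref{expansion} to $(A_i)$, and write $A_i=\pi_i(t_i)$. The sequence
\[
f_i=\sum_{l,j}\gamma_{lj}\,a_{il}f_i^{(j)}
\]
is $\KK$-uniform and satisfies $f_i(t_i)=0$. It is nonzero, because the image of $\pi_i$ is open and therefore Zariski dense in the irreducible variety $\A_g$. The coordinates of $\log(1+t_i)$ and those of $\ell_i$ both span $\LL(A_i)$. This contradicts Proposition \ref{key}.
\end{proof}

\section{Toroidal charts and Serre--Tate expansions}\label{charts}

\subsection{Toroidal charts}

Fix $1\leq r\leq g$ and an integer $N\geq3$ prime to $p$, and put $Y=\Z^r$. Let $\mathcal B$ be the universal abelian scheme over the Siegel moduli scheme of genus $g-r$ and level $N$ over $W$, and put $\mathcal C=\Hom(Y,\mathcal B)$. Let $\Xi\to\mathcal C$ be the scheme of principally polarized $1$-motives $[Y\to G]$ with abelian part $\mathcal B$. It is smooth of relative dimension $d$ over $W$. It is a torsor over $\mathcal C$ under the torus $\mathbf E$ of symmetric pairings $Y\times Y\to\mathbb G_m$. This torus acts by multiplying the map $Y\to G$ by a map $Y\to G^{\mathrm{tor}}$.

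A point of $\Xi(C)$ above $\mathcal C(\OO_C)$ can be written uniquely as $p^\beta z$, where $z\in\Xi(\OO_C)$ and $\beta$ is a rational symmetric bilinear form on $Y$. Let $\Xi^+$ be the open set of points for which $\beta$ is positive definite. We use the following part of the theory of degenerations (\cite{BL}; \cite[Chapter III, Theorem IV.5.7 and \S V.1]{FC}).

\begin{theo}\label{fc}
Let $\varrho:\Xi^+\to\A_g(C)$ be the map $[Y\to G]\mapsto G^{\mathrm{an}}/Y$.
\begin{enumerate}
\item The map $\varrho$ is continuous and open.
\item There are finitely many smooth rational cones $\sigma$, with positive definite relative interiors $\sigma^\circ$, such that every point of toric rank $r$ is $\varrho(p^\beta z)$ for some $\beta$ in one of the $\sigma^\circ$.
\item Let $\Spec R\subset\mathcal C$ be an affine open set on which $\Xi$ and the Hodge line bundle are trivial. Let $y_1,\dots,y_e$ be a basis of characters of $\mathbf E$ such that $\sigma^\circ$ is defined by $v(y_j)>0$ for $j\leq n$ and $v(y_j)=0$ for $j>n$. Every Siegel modular form $F$ over $W$ has a Fourier--Jacobi expansion in
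\[
R[y_{n+1}^{\pm1},\dots,y_e^{\pm1}][[y_1,\dots,y_n]].
\]
For $\beta\in\sigma^\circ$ and $z$ above $\Spec R$, its value at $p^\beta z$ is the value of $F$ at $\varrho(p^\beta z)$, for a basis of the Hodge line that does not depend on $F$.
\end{enumerate}
\end{theo}

By the description of the action of $\mathbf E$, the $1$-motive $M(\varrho(p^\beta z))$ is the one classified by $z$.

\subsection{Serre--Tate expansions}

The Serre--Tate theorem holds for $1$-motives (\cite{BM}). Together with the description of ordinary deformations in \cite[\S2]{Ka}, it gives the following.

\begin{theo}\label{st}
Let $\bar z\in\Xi(k)$ have ordinary abelian part, and let $(a_j)$ be a basis of the \'etale Tate module of the corresponding $1$-motive. The $d$ functions $q(a_j,a_l)-1$, $j\leq l$, identify the completed local ring of $\Xi$ at $\bar z$ with $W[[T_1,\dots,T_d]]$.
\end{theo}

\begin{proof}[Proof of Proposition \ref{expansion}]
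For each $r$, cover $\mathcal C$ by finitely many open sets $\Spec R$ as in Theorem \ref{fc}, each having \'etale coordinates over $W$. There are finitely many choices of $r$, $\sigma$ and $R$, so one choice serves for almost all $i$. Put $R'=R[y_1^{\pm1},\dots,y_e^{\pm1}]$. We have $A_i=\varrho(p^{\beta_i}z_i)$, where $\beta_i\in\sigma^\circ$ and $z_i$ is an $\OO_C$-point of $\Spec R'$. Let $\bar z_i$ be the reduction of $z_i$.

For $j\leq n$, put $s_{ij}=y_j(p^{\beta_i})$. This is a positive rational power of $p$, so it lies in $\m_K$. Replacing $y_j$ by $s_jy_j$ for $j\leq n$ turns the expansions of $F_1,\dots,F_m$ into series $\Phi_1,\dots,\Phi_m\in R'[[s_1,\dots,s_n]]$. The value of $F_j$ at $\varrho(p^{\beta_i}z)$ is $\Phi_j(z,s_i)$.

We now choose Serre--Tate coordinates at all points at once. Let $\overline R$ be the ring of the ordinary locus of $\Spec R'/p$. This locus is affine because the Hodge line bundle is trivial. Let $\Lambda_0$ be the perfection of the ring of the pro-\'etale cover that trivializes the \'etale Tate module. It is integral over $\overline R$, so all its maximal ideals have residue field $k$.

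By smoothness, the map $R'\to\Lambda_0$ lifts to $W(\Lambda_0)$. Adding new variables $T_1',\dots,T_d'$ to the \'etale coordinates extends this lift to a homomorphism
\[
R'\longrightarrow W(\Lambda_0)[[T']].
\]
Its specialization at any $k$-point of $\Lambda_0$ is the completion of $R'$ at the point below. Since $\Lambda_0$ is perfect, the universal $p$-divisible group splits uniquely over it. The construction of \S\ref{logper} therefore gives parameters $1+T_1,\dots,1+T_d$, with $T_j\in(p,T')$. By Theorem \ref{st}, their Jacobian determinant with respect to $T'$ is nonzero at every maximal ideal of $\Lambda_0$. So it is a unit, and
\[
W(\Lambda_0)[[T']]=W(\Lambda_0)[[T]].
\]

Let $\mathfrak p\subset\overline R$ be the ideal of functions that vanish at $\bar z_i$ for almost all $i$. It is prime. It is also finitely generated, so almost all the $\bar z_i$ lie on $\Spec\overline R/\mathfrak p$. Let $\Lambda$ be the quotient of $\Lambda_0$ by a prime ideal above $\mathfrak p$. It is a perfect domain, integral over $\overline R/\mathfrak p$. Hence, for almost all $i$, the point $\bar z_i$ extends to a homomorphism $\lambda_i:\Lambda\to k$. Every nonzero element of $\Lambda$ divides a nonzero element of $\overline R/\mathfrak p$, so $(\Lambda,\lambda_i)$ is a base.

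The images of the $\Phi_j$ in $W(\Lambda)[[s]][[T]]$, evaluated at $(\lambda_i,s_i)$, are sequences $f^{(j)}$ that are uniform over $K$. The point $\lambda_i$ gives a basis of the \'etale Tate module at $\bar z_i$. By Theorem \ref{st}, this basis defines a homeomorphism $t\mapsto z_i(t)$ from $\m^d$ onto the residue disc of $\bar z_i$ in $\Xi(\OO_C)$. Put
\[
\pi_i(t)=\varrho(p^{\beta_i}z_i(t)).
\]
This map is continuous and open, and its image contains $A_i$. The $1$-motive $M(\pi_i(t))$ is classified by $z_i(t)$, so its Serre--Tate parameters are $1+t$. Thus $\pi_i$ is a Serre--Tate disc. Finally, the value of $F_j$ at $\pi_i(t)$ is $\Phi_j(z_i(t),s_i)=f_i^{(j)}(t)$, for a basis of the Hodge line that does not depend on $j$.
\end{proof}

\end{document}
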